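\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Var}{Var}

\title{On the growth of the complex zeros of the reliability polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there are simple graphs with $n$ edges whose reliability polynomial has a zero of modulus $\Omega(n^{1/3})$, and that zeros of $n$-vertex graphs come within distance $O(n^{-1/3})$ of each real number larger than $1$. In particular, reliability zeros are dense in the complex plane. The zeros are forced by a phase transition on cones over sparse random graphs. We also prove that every reliability zero $p$ of a graph or matroid of rank $r$ satisfies $|\arg p|\geq\sqrt{2/r}\,\bigl|\log|p|\bigr|$. For matroids this has the optimal order at every positive real number other than $1$, and there are zeros of modulus $\Omega(\sqrt r)$.
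\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a connected graph, possibly with parallel edges, and delete each edge independently with probability $p$. The probability that the result is connected is the \emph{(all-terminal) reliability polynomial}
\begin{equation}\label{eq:R}
R(G;p)=\sum_{\substack{A\subseteq E\\ (V,A)\text{ connected}}}(1-p)^{|A|}p^{|E|-|A|}.
\end{equation}
Its study goes back to the work of Moore and Shannon~\cite{MS} on networks built from unreliable parts. We refer to its complex zeros as \emph{reliability zeros}.

Brown and Colbourn~\cite{BC} showed that reliability zeros are dense in the closed unit disk, and conjectured that none lie outside it. Royle and Sokal~\cite{RS} found a zero of modulus about $1.04$. Brown and Mol~\cite{BM} raised this to about $1.11$, and proved that the zeros of an $n$-vertex graph have modulus at most $n-1$. Recently Bencs, Piombi and Regts~\cite{BPR} used normal families to obtain a dichotomy: the zeros are either bounded or dense in $\C$, and they are dense exactly when they accumulate at some real number $p>1$. They left open which alternative holds; see also Buys~\cite{Buys}.

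This paper is about the quantitative form of their question. How large can a zero of an $n$-vertex graph be, and how close can it be to the positive real axis?

\subsection{Our contributions}
Our first result says that the largest modulus grows polynomially, already for sparse simple graphs.

\begin{theorem}\label{thm:graphs}
\begin{itemize}
\item[(a)] There is $c>0$ such that for all large $n$ some connected simple graph with at most $n$ edges has a reliability zero $p$ with $|p|\geq cn^{1/3}$.
\item[(b)] For each real $p_0>1$ there is $C>0$ such that for all large $n$ some connected graph with at most $n$ vertices has a reliability zero $p$ with $|p-p_0|\leq Cn^{-1/3}$.
\end{itemize}
\end{theorem}

Either part decides the dichotomy of~\cite[Proposition 1.3]{BPR}. The deduction from (b) is short enough to include.

\begin{corollary}
The reliability zeros of connected simple graphs are dense in $\C$.
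\end{corollary}
\begin{proof}
Replacing each edge by $k$ parallel edges turns $R(G;p)$ into $R(G;p^k)$. By Theorem~\ref{thm:graphs}(b), the closure of the set of zeros therefore contains each $p$ that has a power in $(1,\infty)$. Such $p$ are dense outside the unit disk, and the disk itself is covered by~\cite{BC}. We pass to simple graphs as in~\cite{Buys}: subdividing every edge of a loopless graph turns $R(G;p)$ into $(1-p^2)^{|E|}R(G;2p/(1+p))$, and M\"obius transformations preserve density.
\end{proof}

\subsection*{A zero-free region and matroids}
Our next result limits how fast zeros can approach the positive axis. It holds for every matroid $M$, where $R(M;p)$ is defined by summing over the spanning sets $A$ in~\eqref{eq:R}. A connected graph on $n$ vertices corresponds to a matroid of rank $n-1$. For earlier work on zeros in this setting, stated for the dual matroid, see Brown and DeGagn\'e~\cite{BD}. We take arguments in $(-\pi,\pi]$.

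\begin{theorem}\label{thm:zerofree}
Let $M$ be a matroid of rank $r\geq1$. Then every zero $p$ of $R(M;p)$ satisfies
\[
|\arg p|\geq\sqrt{2/r}\,\bigl|\log|p|\bigr|.
\]
\end{theorem}

So the exponent $1/3$ in Theorem~\ref{thm:graphs}(b) cannot be replaced by anything larger than $1/2$. We do not determine the best exponent for graphs. For matroids we do.

\begin{theorem}\label{thm:matroids}
\begin{itemize}
\item[(a)] There is $c>0$ such that for all large $n$ some matroid with at most $n$ elements has a reliability zero $p$ with $|p|\geq c\sqrt n$.
\item[(b)] For each $p_0\in(0,\infty)\setminus\{1\}$ there is $C>0$ such that for all large $n$ some matroid with at most $n$ elements has a reliability zero $p$ with $|p-p_0|\leq Cn^{-1/2}$.
\end{itemize}
\end{theorem}

The last two theorems combine to give the following.

\begin{corollary}
For each $p_0\in(0,\infty)\setminus\{1\}$, the distance from $p_0$ to the set of reliability zeros of matroids of rank at most $r$ is $\Theta(r^{-1/2})$.
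\end{corollary}

\subsection*{Organization and approach}
The proof of Theorem~\ref{thm:graphs} draws on three existing ideas. From~\cite{BPR} we take the principle that absence of zeros makes the edge interactions of two-terminal graphs a normal family. We use it in a quantitative form. From Sokal's work on chromatic roots~\cite{Sokal} we take the observation that adding a dominating vertex lowers the number of Potts colours by one. Here it leads from $0$ colours to $-1$. Finally, the use of networks near a percolation threshold to amplify small changes in an edge probability goes back to Moore and Shannon~\cite{MS} and to Dubiner and Zwick~\cite{DZ}.

A phase transition in the relevant part of the Tutte plane was found by Bencs and Csikv\'ari~\cite{BCs} for regular graphs of large girth. Most of our work goes into showing that, on a suitable random graph, such a transition changes an edge interaction by a constant within a window of width $O(n^{-1/3})$.

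Section~\ref{sec:prel} contains preliminaries. We prove Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs}, Theorem~\ref{thm:zerofree} in Section~\ref{sec:zerofree} and Theorem~\ref{thm:matroids} in Section~\ref{sec:matroids}.

\section{Preliminaries}\label{sec:prel}
\subsection{Multivariate reliability and external activity}
It is convenient to use the variable $y=1/p$, so that large zeros become zeros near the origin. For a matroid $M$ on $E$ with a variable $y_e$ for each element, let
\[
C(M;\mathbf y)=\sum_{A\text{ spanning}}\ \prod_{e\in A}(y_e-1).
\]
For a graph $G$ we define $C(G;\mathbf y)$ by summing over connected spanning subgraphs. We write $C(M;y)$ when all variables equal $y$. Then
\[
R(M;p)=p^{|E|}C(M;1/p).
\]
Two rules follow from the definition. Parallel elements may be replaced by a single element carrying the product of their variables. If a vertex has just two edges, with distinct other ends and both with variable $y$, then this path may be replaced by one edge with variable $(1+y)/2$, after extracting a factor $2(y-1)$.

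Fix a linear order on $E$. An element $e$ outside a basis $I$ is \emph{externally active} if it is the smallest element of the unique circuit in $I\cup\{e\}$. Let $\Ext(I)$ be the set of these elements. The intervals $[I,I\cup\Ext(I)]$ partition the spanning sets of $M$; see~\cite[Section 7.3]{Bj}. Consequently
\begin{equation}\label{eq:activity}
C(M;\mathbf y)=\sum_{I\text{ basis}}\ \prod_{e\in I}(y_e-1)\prod_{e\in\Ext(I)}y_e.
\end{equation}
In a loopless matroid the lexicographically first basis has no externally active element, so $C(M;0)\neq0$. In that case every zero $y$ of $C(M;y)$ gives a reliability zero $1/y$.

Let $H$ be a graph with edge weights $w_e=1-y_e\in[0,1]$, and write $w(A)=\prod_{e\in A}w_e$. By~\eqref{eq:activity},
\begin{equation}\label{eq:J}
J(H):=(-1)^{|V(H)|-1}C(H;\mathbf y)=\sum_{T\text{ spanning tree}}w(T)\prod_{e\in\Ext(T)}(1-w_e)\geq0.
\end{equation}

\subsection{Cones}
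Let $H=(V,E)$ be a graph, possibly with loops, with edge weights $w_e\in[0,1]$ and vertex weights $\varepsilon_v\in[0,\varepsilon]$, where $\varepsilon<1$. Put
\[
\theta=\frac{1+\varepsilon}{1-\varepsilon}\qquad\text{and}\qquad\varepsilon_B=\prod_{v\in B}\varepsilon_v\quad(B\subseteq V).
\]
When two vertices are identified we multiply their weights. The \emph{cone} $H^+$ is obtained by adding a new vertex, the \emph{apex}, and joining it to each $v\in V$ by an edge with variable $\varepsilon_v$. The edges of $H$ have variables $1-w_e$.

For $A\subseteq E$ let $\pi(A)$ be the partition of $V$ into the components of $(V,A)$, and let $\nu(A)=|A|-|V|+|\pi(A)|$. Define
\begin{equation}\label{eq:W}
W(H)=\sum_{A\subseteq E}(-1)^{\nu(A)}w(A)\prod_{B\in\pi(A)}(1-\varepsilon_B)
=\sum_{\pi}\prod_{B\in\pi}J(H[B])(1-\varepsilon_B).
\end{equation}
The second sum is over all partitions of $V$, and its terms are nonnegative by~\eqref{eq:J}. If $H$ is loopless, the partition into singletons shows that $W(H)>0$. In a connected spanning subgraph of $H^+$, each component of the part inside $H$ has at least one edge to the apex. Summing over these edges gives
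\begin{equation}\label{eq:cone}
C(H^+)=(-1)^{|V|}W(H).
\end{equation}

Given terminals $s,t\in V$, possibly equal, let $D(H)$ be the part of~\eqref{eq:W} in which $s$ and $t$ lie in the same block. We think of $D(H)/W(H)$ as the probability that the terminals are connected.

\begin{lemma}\label{lem:basic}
Let $H$ be as above.
\begin{itemize}
\item[(a)] If $s\neq t$ and $\hat H$ is obtained by identifying $s$ and $t$, then
\[
W(H)-2D(H)\leq W(\hat H)\leq\theta W(H)-2D(H).
\]
\item[(b)] A loop $e$ contributes a factor $1-w_e$ to both $W$ and $D$. For any other edge $e$,
\[
W(H)=W(H\setminus e)+w_eW(H/e),\qquad D(H)=D(H\setminus e)+w_eD(H/e),
\]
and $0\leq W(H/e)\leq\theta W(H\setminus e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the effect of identifying $s$ and $t$ on the term of $A$ in~\eqref{eq:W}. If $A$ connects $s$ and $t$, then $\nu(A)$ increases by one and the term changes sign. If they lie in distinct blocks $B$ and $B'$, then $\nu(A)$ stays the same and the term is multiplied by
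\[
\frac{1-\varepsilon_B\varepsilon_{B'}}{(1-\varepsilon_B)(1-\varepsilon_{B'})}=\frac1{1-\varepsilon_B}+\frac1{1-\varepsilon_{B'}}-1\in[1,\theta].
\]
These factors depend only on $\pi(A)$, so (a) follows from the nonnegativity of the terms of the second sum in~\eqref{eq:W}. The identities in (b) follow by splitting the first sum according to whether $e\in A$. The upper bound on $W(H/e)$ is part (a) for $H\setminus e$, with the ends of $e$ as terminals.
\end{proof}

In particular, when all vertex weights are zero and $e$ is not a loop,
\begin{equation}\label{eq:monotone}
W(H\setminus e)\leq W(H)\leq(1+w_e)W(H\setminus e).
\end{equation}

\subsection{Schottky's theorem}
Holomorphic functions on the unit disk that omit two fixed values, and are uniformly bounded at the origin, are uniformly bounded on each smaller disk~\cite[Chapter XII]{Conway}. Combined with the Schwarz lemma this gives the form that we need.

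\begin{theorem}[Schottky]\label{thm:schottky}
There is a constant $K_0\geq1$ with the following property. If $g$ is holomorphic on the unit disk, omits the values $1$ and $2$, and satisfies $|g(0)|\leq2$, then $|g(z)-g(0)|\leq K_0|z|$ for $|z|\leq1/2$.
\end{theorem}

\section{Sharp thresholds and zeros}\label{sec:graphs}
This section contains the proof of Theorem~\ref{thm:graphs}. We first show that a rapid change in an edge interaction forces a zero nearby, and then construct graphs with such a change.

\subsection{Relating edge interactions and zeros}
Let $G$ be a connected graph with distinct terminals $s,t$, and let $\hat G$ be obtained by identifying them. Define
\[
g_G(y)=(1-y)\frac{C(\hat G;y)}{C(G;y)}.
\]
In terms of the effective edge interaction $y_G$ of~\cite{BPR} we have $g_G(1/p)=1-y_G(p)/p$. Let $G_1$ and $G_2$ be obtained from $G$ by joining the terminals by a new path of length one and two, respectively.

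\begin{lemma}\label{lem:jump}
Let $y_0,y_1\in\C$ not be zeros of $C(G;y)$, and let $\gamma\in(0,1]$. Suppose that $|g_G(y_0)|\leq2$ and $|g_G(y_1)-g_G(y_0)|\geq\gamma$. Then one of $C(G;y)$, $C(G_1;y)$ and $C(G_2;y)$ has a zero within distance $\rho=2K_0|y_1-y_0|/\gamma$ of $y_0$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
C(G_1;y)&=C(G;y)+(y-1)C(\hat G;y)=C(G;y)(1-g_G(y)),\\
C(G_2;y)&=2(y-1)C(G;y)+(y-1)^2C(\hat G;y)=(y-1)C(G;y)(2-g_G(y)).
\end{align*}
If the conclusion fails, then $z\mapsto g_G(y_0+\rho z)$ is holomorphic on the unit disk and omits $1$ and $2$. Theorem~\ref{thm:schottky} at $z=(y_1-y_0)/\rho$ gives $|g_G(y_1)-g_G(y_0)|\leq\gamma/2$, a contradiction.
\end{proof}

\subsection{Comparison with percolation}
The next lemma gives an upper bound on the connection probability.

\begin{lemma}\label{lem:paths}
Let $H$ be a weighted graph with terminals as in Section~\ref{sec:prel}, and put $q_e=\theta w_e/(1+\theta w_e)$. Then
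\[
D(H)\leq W(H)\sum_{P}\prod_{e\in P}q_e,
\]
where the sum is over the $s$--$t$ paths in $H$.
\end{lemma}
\begin{proof}
Let $Q(H)$ be the probability that $s$ and $t$ are connected when each edge $e$ is retained independently with probability $q_e$. By the union bound it suffices to show that $D(H)\leq Q(H)W(H)$. We use induction on the number of edges. The claim is clear if there are no edges, and loops can be removed by Lemma~\ref{lem:basic}(b).

Let $e$ be an edge that is not a loop. The same lemma gives $w_eW(H/e)\leq q_eW(H)$. Since $Q(H/e)\geq Q(H\setminus e)$, we obtain
\begin{align*}
D(H)&\leq Q(H\setminus e)W(H\setminus e)+Q(H/e)w_eW(H/e)\\
&=Q(H\setminus e)W(H)+\bigl(Q(H/e)-Q(H\setminus e)\bigr)w_eW(H/e)\\
&\leq\bigl((1-q_e)Q(H\setminus e)+q_eQ(H/e)\bigr)W(H)=Q(H)W(H).\qedhere
\end{align*}
\end{proof}

\subsection{The critical window}
Let $b\geq2$ be an integer and set
\[
N=b^3,\qquad\omega=b^{-3},\qquad\eta=b^{-2}.
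\]
Let $K$ be the weighted graph with $N$ \emph{inner} vertices and two terminals $s,t$, defined as follows. Any two inner vertices are joined by an edge of weight $\omega$, and each terminal is joined to each inner vertex by an edge of weight $\eta$. The terminals are not adjacent and all vertex weights are zero. We write $w^K_e$ for the weight of $e$.

\begin{lemma}\label{lem:critical}
There is an absolute constant $c_0\in(0,1]$ such that $D(K)\geq c_0W(K)$ for all $b\geq 2$.
\end{lemma}
\begin{proof}
Let $B$ consist of $s$, $t$ and $k$ inner vertices, where $b^2/2\leq k\leq b^2$. We first show that $J(K[B])$ is at least a constant times the total weight $\tau$ of the spanning trees of $K[B]$.

Let $U$ be the total weight of the connected spanning subgraphs of $K[B]$ with exactly one cycle. The interval partition preceding~\eqref{eq:activity} gives $U=\sum_Tw(T)\sum_{e\in\Ext(T)}w^K_e$. As $1-x\geq e^{-2x}$ on $[0,1/2]$, equation~\eqref{eq:J} and Jensen's inequality yield
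\begin{equation}\label{eq:jensen}
J(K[B])\geq\tau e^{-2U/\tau}.
\end{equation}

Put $a=k\omega+2\eta$. Let $X\subseteq B$ be nonempty, with $j$ inner vertices and $i$ terminals, and let $\tau_X$ be the total weight of the spanning trees of $K[B]$ after $X$ has been identified to one vertex. By the matrix-tree theorem, $\tau_X$ is the principal minor of the weighted Laplacian of $K[B]$ indexed by $B\setminus X$. The terminal block of this submatrix is $k\eta$ times the identity matrix of order $2-i$. Its Schur complement is $aI-(\omega+(2-i)\eta/k)\mathbf 1\mathbf 1^T$, of order $k-j$. Hence
\[
\tau_X=(k\eta)^{2-i}a^{k-j-1}\bigl(j\omega+i\eta+(2-i)j\eta/k\bigr).
\]
Taking $X=\{s\}$ gives $\tau=k\eta^2a^{k-1}$. Write $u=j/b$. Since $1/2\leq k\eta\leq1$ and $2j/k\leq2u$, we get
\[
\tau_X/\tau\leq2a^{-j}(3u+i).
\]

Now $U$ is the sum, over all cycles of $K[B]$, of the weight of the cycle times $\tau_X$, where $X$ is its vertex set. Let $(k)_j=k(k-1)\cdots(k-j+1)$. The cycles with $j$ inner vertices and $i=0,1,2$ terminals have total weight at most
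\[
\frac{(k)_j\omega^j}{2j},\qquad (k)_j\omega^{j-1}\eta^2=\frac{(k)_j\omega^j}{b},\qquad\frac j2(k)_j\omega^{j-2}\eta^4=\frac{u(k)_j\omega^j}{2b},
\]
respectively. Moreover $(k)_j\omega^ja^{-j}\leq(k)_j/k^j\leq e^{-j(j-1)/(2b^2)}$. Therefore
\[
\frac U\tau\leq\frac1b\sum_{j\geq1}e^{-j(j-1)/(2b^2)}\bigl(3(j/b)^2+8j/b+5\bigr)\leq C_1
\]
for an absolute constant $C_1$, by comparison with a Gaussian integral. By~\eqref{eq:jensen},
\[
J(K[B])\geq e^{-2C_1}k\eta^2a^{k-1}.
\]

The edges of $K$ that meet $B$ have total weight at most $k-k^2/(2N)+2b$. Deleting them one at a time and using~\eqref{eq:monotone}, we find
\[
\frac{W(K-B)}{W(K)}\geq\exp\Bigl(-k+\frac{k^2}{2N}-2b\Bigr).
\]
We also have the estimates
\[
\binom Nk\geq\frac{e^{-2}}{\sqrt k}\Bigl(\frac Nk\Bigr)^k\exp\Bigl(k-\frac{k^2}{2N}\Bigr),\qquad
a^{k-1}=\Bigl(\frac{k+2b}N\Bigr)^{k-1}\geq\Bigl(\frac kN\Bigr)^{k-1}e^{2b-8}.
\]
The first uses $k!\leq e\sqrt k(k/e)^k$, the bound $\log(1-x)\geq-x-x^2$ on $[0,1/2]$, and $k^3\leq N^2$. The second uses $\log(1+x)\geq x-x^2/2$ for $x\geq0$, and $k\geq b^2/2$.

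By~\eqref{eq:W}, $D(K)$ is the sum of the nonnegative terms $J(K[B])W(K-B)$ over all $B\supseteq\{s,t\}$. Multiplying the last four estimates shows that the sets $B$ with $k$ inner vertices contribute at least
\[
e^{-2C_1-10}N\eta^2k^{-1/2}\geq e^{-2C_1-10}b^{-2}
\]
to $D(K)/W(K)$. There are at least $b^2/2$ admissible values of $k$, and the lemma follows.
\end{proof}

We next replace $K$ by a sparse graph with equal edge weights. We keep the lower bound of Lemma~\ref{lem:critical}, and arrange that the upper bound of Lemma~\ref{lem:paths} becomes small after a slight decrease of the weights.

\begin{proposition}\label{prop:threshold}
Fix $w\in(0,1]$, and put $q_0=w/(1+w)$ and $\delta=24/(c_0b)$. For all large $b$ there is a spanning subgraph $H$ of $K$ with at most $4N/(c_0q_0)$ edges such that, with all edge weights equal to $w$ and all vertex weights zero,
\[
\frac{D(H)}{W(H)}-\sum_P\bigl((1-\delta/6)q_0\bigr)^{|P|}\geq\frac{c_0}2.
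\]
Here $P$ ranges over the $s$--$t$ paths in $H$ and $|P|$ is the number of edges of $P$.
\end{proposition}
\begin{proof}
Include each edge $e$ of $K$ in $H$ independently with probability $w^K_e/w$, which is at most $1$ for large $b$. Both $W$ and $D$ are affine in each edge weight, and a missing edge is the same as an edge of weight zero. Hence $\E W(H)=W(K)$ and $\E D(H)=D(K)$.

Let $\mathbb P^*$ be the law with density $W(H)/W(K)$ relative to this one, and let $\E^*$ be its expectation. By Lemma~\ref{lem:critical},
\[
\E^*\frac{D(H)}{W(H)}=\frac{D(K)}{W(K)}\geq c_0.
\]
For a set $F$ of edges of $K$, inequality~\eqref{eq:monotone} gives $W(H\cup F)\leq(1+w)^{|F|}W(H)$. So
\[
\mathbb P^*\bigl(F\subseteq E(H)\bigr)=\frac{\E W(H\cup F)}{W(K)}\prod_{e\in F}\frac{w^K_e}{w}\leq\prod_{e\in F}\frac{w^K_e}{q_0}.
\]
There are at most $N^j$ paths from $s$ to $t$ in $K$ with $j$ inner vertices. It follows that
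\[
\E^*\sum_P\bigl((1-\delta/6)q_0\bigr)^{|P|}\leq\sum_{j\geq1}N^j\eta^2\omega^{j-1}(1-\delta/6)^{j+1}\leq\frac{6N\eta^2}{\delta}=\frac{c_0}4.
\]
In the same way $\E^*|E(H)|\leq(N/2+2b)/q_0\leq N/q_0$. Thus the random variable
\[
\frac{D(H)}{W(H)}-\sum_P\bigl((1-\delta/6)q_0\bigr)^{|P|}-\frac{c_0q_0}{4N}|E(H)|
\]
has mean at least $c_0/2$ under $\mathbb P^*$. Since $D(H)\leq W(H)$, any $H$ for which it is at least $c_0/2$ has both required properties.
\end{proof}

\subsection{Constructing the graphs}
It remains to attach an apex with sufficiently small vertex weights.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $y_0=0$ in part (a) and $y_0=1/p_0$ in part (b). Apply Proposition~\ref{prop:threshold} with $w=1-y_0$ and $b$ large, and put $y_1=y_0+\delta<1$. Form $G$ from $H$ by adding an apex and joining it to every vertex of $H$ as follows.
\begin{itemize}
\item In part (a) use an edge in parallel with two paths of length two. This acts as one edge with variable $\varepsilon(y)=y(1+y)^2/4$.
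\item In part (b) use $\ell$ parallel edges, which act as one edge with variable $\varepsilon(y)=y^\ell$.
\end{itemize}
For large $b$, and in part (b) for $\ell$ large enough in terms of $b$, we have
\begin{equation}\label{eq:eps}
\varepsilon(y_0)\leq N^{-2}\qquad\text{and}\qquad\varepsilon(y_1)\leq\delta/3.
\end{equation}

For $y\in\{y_0,y_1\}$ give $H$ edge weights $1-y$ and vertex weights $\varepsilon(y)$, and set
\[
d(y)=\frac{D(H)}{W(H)},\qquad f(y)=\frac{W(\hat H)}{W(H)}.
\]
Reducing the paths of length two extracts the same nonzero factor from $C(G;y)$ and $C(\hat G;y)$. So~\eqref{eq:cone} shows that $C(G;y)\neq0$ and $g_G(y)=-(1-y)f(y)$. By Lemma~\ref{lem:basic}(a) and~\eqref{eq:eps} we have $f(y)=1-2d(y)+o(1)$ as $b\to\infty$. Hence
\begin{equation}\label{eq:g}
g_G(y)=w\,(2d(y)-1)+o(1)\qquad\text{for }y\in\{y_0,y_1\}.
\end{equation}

At $y_0$ the vertex weights multiply each term of the second sum in~\eqref{eq:W} by a number between $(1-N^{-2})^{N+2}$ and $1$. So $d(y_0)$ differs by $o(1)$ from the ratio $D(H)/W(H)$ in Proposition~\ref{prop:threshold}.

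At $y_1$ we apply Lemma~\ref{lem:paths} with $\varepsilon=\delta/3$. We have
\[
\theta(1-y_1)\leq\frac{1+\delta/3}{1-\delta/3}\,w(1-\delta)\leq w(1-\delta/3)=:x,
\]
and therefore
\[
q_e\leq\frac x{1+x}=q_0\Bigl(1-\frac{\delta}{3(1+x)}\Bigr)\leq(1-\delta/6)q_0.
\]
Thus $d(y_1)$ is at most the sum over paths in Proposition~\ref{prop:threshold}, and $d(y_0)-d(y_1)\geq c_0/2-o(1)$.

By~\eqref{eq:g}, for large $b$ we have $|g_G(y_0)|\leq2$ and $|g_G(y_1)-g_G(y_0)|\geq wc_0/2$. Lemma~\ref{lem:jump} now gives a zero $y$ of $C(G;y)$, $C(G_1;y)$ or $C(G_2;y)$ with $|y-y_0|=O(1/b)$. These three graphs are connected and loopless, so $p=1/y$ is a reliability zero. They have $O(b^3)$ vertices. In part (a) they have $O(b^3)$ edges, and they are simple because $s$ and $t$ are not adjacent in $H$. Taking $b$ to be the integer part of a small constant multiple of $n^{1/3}$ proves both parts.
\end{proof}

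\section{Log-concavity implies zero-freeness}\label{sec:zerofree}
We now prove Theorem~\ref{thm:zerofree}. The main step is that $|C(M;e^{\pm\lambda})|$ is log-concave in $\lambda>0$. The plus sign corresponds to $p<1$, where this belongs to the theory developed by Br\"and\'en and Huh~\cite{BH} and by Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV}. The minus sign corresponds to $p>1$, where the terms of~\eqref{eq:R} alternate in sign. Related inequalities for the coefficients of $C(M;y)/(y-1)^r$ were obtained from Hodge theory by Berget, Spink and Tseng~\cite{BST}.

We treat both signs together, using the following inhomogeneous version of the induction on derivatives in~\cite{ALOV,BH}.

\begin{lemma}\label{lem:riccati}
Let $Z$ be smooth and positive on $[0,\infty)^E$. Suppose that each partial derivative $\partial_eZ$ is positive and log-concave there, and that the Hessian of $\log Z$ at the origin is negative semidefinite. Then $Z$ is log-concave.
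\end{lemma}
\begin{proof}
Let $\mathsf H=\nabla^2\log Z$ and $m_e=\partial_eZ/Z$. The gradient $\nabla m_e$ is the column of $\mathsf H$ indexed by $e$. Differentiating $m_e=\exp(\log\partial_eZ-\log Z)$ twice gives
\[
\partial_e\mathsf H=\nabla^2m_e=m_e\bigl(\nabla^2\log\partial_eZ-\mathsf H\bigr)+\frac{\nabla m_e\nabla m_e^T}{m_e}.
\]
Fix $\boldsymbol\lambda\in[0,\infty)^E$ and evaluate all functions at $u\boldsymbol\lambda$, for $u\in[0,1]$. With $\alpha=\sum_e\lambda_em_e$ and $\Delta=\operatorname{diag}(\lambda_e/m_e)$ we obtain
\[
\frac{d\mathsf H}{du}\preceq-\alpha\mathsf H+\mathsf H\Delta\mathsf H=\mathsf B\mathsf H+\mathsf H\mathsf B^T,\qquad\text{where }\mathsf B=\tfrac12(\mathsf H\Delta-\alpha I).
\]
Let $\Phi$ solve the linear equation $\Phi'=\mathsf B\Phi$ with $\Phi(0)=I$. Then $\Phi$ is invertible, and the derivative of $\Phi^{-1}\mathsf H(\Phi^{-1})^T$ is negative semidefinite. This matrix is negative semidefinite at $u=0$, and hence also at $u=1$. So $\mathsf H(\boldsymbol\lambda)\preceq0$.
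\end{proof}

\begin{proposition}\label{prop:concave}
Let $M$ be a matroid of rank $r$ on $E$, let $\kappa\in\{1,-1\}$ and let $\zeta\in(0,1]$. Then
\[
Z_M(\boldsymbol\lambda)=\sum_{A\subseteq E}\zeta^{r-\rk A}\kappa^{\rk A}\prod_{e\in A}(e^{\kappa\lambda_e}-1)
\]
is positive and log-concave on $[0,\infty)^E$.
\end{proposition}
\begin{proof}
We use induction on $|E|$, the empty matroid being trivial. If $e$ is a loop, then $Z_M=e^{\kappa\lambda_e}Z_{M\setminus e}$. So assume that $M$ is loopless. For each $e$ we then have
\begin{equation}\label{eq:derivative}
\partial_eZ_M=e^{\kappa\lambda_e}Z_{M/e},
\end{equation}
which is positive and log-concave by induction. Since $Z_M(0)=\zeta^r$, the function $Z_M$ is positive.

At the origin $\partial_eZ_M=\zeta^{r-1}$. Also $\partial_e\partial_fZ_M$ equals $\zeta^{r-2}$ if $\{e,f\}$ has rank two, and $\kappa\zeta^{r-1}$ if it has rank one, including when $e=f$. So the Hessian of $\log Z_M$ at the origin has one diagonal block for each parallel class, and this block is $\kappa/\zeta-1/\zeta^2\leq0$ times the all-ones matrix. Lemma~\ref{lem:riccati} completes the induction.
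\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zerofree}]
Fix $\kappa\in\{1,-1\}$ and consider the entire function $F_M(z)=\kappa^rC(M;e^{\kappa z})$. It is the limit of $Z_M(z,\ldots,z)$ as $\zeta\to0$. We claim that for every matroid
\begin{equation}\label{eq:laplace}
F_M(z)=z^r\int e^{\kappa zx}\,d\mu_M(x)
\end{equation}
for a nonzero finite positive measure $\mu_M$ with compact support in $\mathbb R$. This is clear for the empty matroid, and adding a loop translates the measure by $1$. If $M$ is loopless and nonempty, then $F_M(0)=0$, so~\eqref{eq:derivative} and induction give
\[
F_M(z)=z\int_0^1\sum_ee^{\kappa uz}F_{M/e}(uz)\,du
=z^r\sum_e\int_0^1\!\!\int u^{r-1}e^{\kappa zu(1+x)}\,d\mu_{M/e}(x)\,du.
\]
This proves the claim.

In particular $F_M$ is positive on $(0,\infty)$, and by Proposition~\ref{prop:concave} it is log-concave there. Fix $\lambda>0$ and let $X$ have law proportional to $e^{\kappa\lambda x}d\mu_M(x)$. By~\eqref{eq:laplace},
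\[
\Var X-\frac r{\lambda^2}=(\log F_M)''(\lambda)\leq0.
\]
For real $\varphi$ with $|\varphi|<\lambda\sqrt{2/r}$ it follows that
\[
\bigl|\E e^{i\kappa\varphi X}\bigr|\geq\E\cos\bigl(\varphi(X-\E X)\bigr)\geq1-\frac{\varphi^2r}{2\lambda^2}>0,
\]
and so $F_M(\lambda+i\varphi)\neq0$.

Finally, let $p$ be a zero of $R(M;p)$. Then $p\neq0$ as $R(M;0)=1$, and we may assume $|p|\neq1$. Write $p=e^{-\kappa(\lambda+i\varphi)}$ with $\lambda=\bigl|\log|p|\bigr|$ and $|\varphi|=|\arg p|$. Since $F_M(\lambda+i\varphi)=0$, we have $|\varphi|\geq\lambda\sqrt{2/r}$.
\end{proof}

\section{Zeros of nested matroids}\label{sec:matroids}
To prove Theorem~\ref{thm:matroids} we use a single rank constraint to cut a Gaussian distribution at its mean. The Laplace transform of the remaining half has complex zeros.

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
Let $y_0=0$ in part (a) and $y_0=1/p_0$ in part (b). It suffices to construct, for all large $n$, a loopless matroid $M_n$ with $3n$ elements such that $C(M_n;y)$ has a zero within distance $O(n^{-1/2})$ of $y_0$.

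Fix $\beta\in(0,1/2)$ with $\beta y_0^2<1/2$. On $(0,\beta)$ the function
\[
L(x)=\log\frac{(1-x)(\beta-x)}{x(1-\beta+x)(1+y_0)}
\]
has negative derivative and decreases from $+\infty$ to $-\infty$. Let $\xi$ be its zero, and put
\[
k=\lfloor\beta n\rfloor,\qquad a=\lfloor\xi n\rfloor,\qquad\sigma=\sqrt{n/|L'(\xi)|}.
\]
Take disjoint sets $S$ and $S'$ of size $n$. Let $M$ be the matroid on $S\cup S'$ whose bases are the sets that omit exactly $k$ elements, at least $a$ of them from $S$. It is the dual of the rank-$k$ truncation of $U_{n,n}\oplus U_{k-a,n}$, and it is loopless. Let $M_n$ be obtained by doubling each element of $S$. Then $C(M_n;y)$ equals $C(M;\mathbf y)$ with variables $y^2$ on $S$ and $y$ on $S'$.

Order the elements with $S$ first. Let $I$ be a basis of $M$ and $e\notin I$. Exchanging $e$ with any element of $I\cap S$ gives a basis, so the circuit in $I\cup\{e\}$ contains the nonempty set $I\cap S$. Hence $\Ext(I)$ is the initial segment of $S$ that precedes the first element of $I$. By~\eqref{eq:activity},
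\begin{equation}\label{eq:nested}
C(M_n;y)=(y-1)^{2n-k}\sum_{m=a}^k\binom nm\binom n{k-m}(1+y)^{n-m}h_m(y).
\end{equation}
Here $h_m(y)=\E y^{2Y}$, where $Y$ is the length of the longest initial segment of $S$ contained in a uniformly random $m$-element subset of $S$.

We have $\mathbb P(Y\geq j)=(m)_j/(n)_j\leq\beta^j$ for $0\leq j\leq n$. So $h_m(y)$ is bounded near $y_0$, uniformly in $m$ and $n$. Moreover, as $n\to\infty$, $m/n\to\xi$ and $y\to y_0$,
\[
h_m(y)\longrightarrow h:=\frac{1-\xi}{1-\xi y_0^2}>0.
\]

Next put $c_m=\binom nm\binom n{k-m}(1+y_0)^{-m}$, so that
\[
\log\frac{c_{m+1}}{c_m}=\log\frac{(n-m)(k-m)}{(m+1)(n-k+m+1)(1+y_0)}.
\]
For $m=a+j$ with $j=O(\sqrt n)$ this equals $-j/\sigma^2+O(1/n)$. Throughout the range $a\leq m<k$ it decreases by at least $1/n$ at each step. Summing, we get
\[
\frac{c_{a+j}}{c_a}=e^{-j^2/(2\sigma^2)+o(1)}\quad\text{for }j=O(\sqrt n),\qquad
\frac{c_{a+j}}{c_a}=O\bigl(e^{-j^2/(2n)}\bigr)\quad\text{for }0\leq j\leq k-a.
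\]
Substitute $y=y(z)=(1+y_0)e^{z/\sigma}-1$. Up to a factor that does not vanish, the sum in~\eqref{eq:nested} becomes
\[
\Psi_n(z)=\frac1\sigma\sum_{j=0}^{k-a}\frac{c_{a+j}}{c_a}\,e^{-jz/\sigma}h_{a+j}(y(z)).
\]
By the estimates above, these Riemann sums converge uniformly on compact subsets of $\C$ to
\[
\Psi(z)=h\int_0^\infty e^{-u^2/2-zu}\,du.
\]

The function $\Psi$ is entire of order at most two. If it had no zeros, then by Hadamard's theorem it would be the exponential of a polynomial. This is impossible, because $z\Psi(z)\to h$ as $z\to+\infty$ along the real axis. So $\Psi$ has a zero $z_*$, and by Hurwitz's theorem $\Psi_n$ has a zero $z_n\to z_*$. Then $y(z_n)$ is a zero of $C(M_n;y)$, and $|y(z_n)-y_0|=O(n^{-1/2})$.
\end{proof}

\section{Concluding remarks}
We end with two questions that our arguments do not answer, and a remark on algorithms.

The first question is the exact exponent for graphs. For fixed $p_0>1$, the distance from $p_0$ to the zeros of $n$-vertex graphs lies between constant multiples of $n^{-1/2}$ and $n^{-1/3}$. Since Theorem~\ref{thm:zerofree} has the optimal order for matroids, any improvement of the first bound must use properties particular to graphs. Note also that Theorem~\ref{thm:zerofree} does not improve the upper bound of Brown and Mol on the modulus, and we have not shown that part (a) of either Theorem~\ref{thm:graphs} or Theorem~\ref{thm:matroids} is optimal.

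The second question is whether the reliability zeros of planar graphs are bounded. A cone is planar only if its base is outerplanar, so our construction says nothing about this case. For the same reason duality does not transfer it to the forest generating function discussed in~\cite{BPR}.

Finally, $|C(G;0)|$ counts the no-broken-circuit bases of a connected graph $G$, and Guo and Mousa~\cite{GM} recently gave a fully polynomial randomized approximation scheme for this number. Theorem~\ref{thm:graphs}(a) shows that this evaluation, although easy to approximate, is approached by zeros at a polynomial rate.

\begin{thebibliography}{ALOV24}

\bibitem[ALOV24]{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, \emph{Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid}, Ann. of Math. \textbf{199} (2024).

\bibitem[BCs22]{BCs} F.~Bencs and P.~Csikv\'ari, \emph{Evaluations of Tutte polynomials of regular graphs}, J. Combin. Theory Ser. B \textbf{157} (2022).

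\bibitem[BPR25]{BPR} F.~Bencs, C.~Piombi and G.~Regts, \emph{On the complex zeros and the computational complexity of approximating the reliability polynomial}, arXiv preprint, December 2025.

\bibitem[BST23]{BST} A.~Berget, H.~Spink and D.~Tseng, \emph{Log-concavity of matroid $h$-vectors and mixed Eulerian numbers}, Duke Math. J. \textbf{172} (2023).

\bibitem[Bj\"o92]{Bj} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge University Press, 1992.

\bibitem[BH20]{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020), 821--891.

\bibitem[BC92]{BC} J.~I. Brown and C.~J. Colbourn, \emph{Roots of the reliability polynomial}, SIAM J. Discrete Math. \textbf{5} (1992), 571--585.

\bibitem[BD18]{BD} J.~I. Brown and C.~D.~C. DeGagn\'e, \emph{On the reliability roots of simplicial complexes and matroids}, arXiv:1809.10779.

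\bibitem[BM17]{BM} J.~I. Brown and L.~Mol, \emph{On the roots of all-terminal reliability polynomials}, Discrete Math. \textbf{340} (2017), 1287--1299.

\bibitem[Buy26]{Buys} P.~Buys, \emph{Density of reliability roots of simple graphs in the unit disk}, arXiv:2604.07541.

\bibitem[Con78]{Conway} J.~B. Conway, \emph{Functions of One Complex Variable}, second edition, Springer, 1978.

\bibitem[DZ92]{DZ} M.~Dubiner and U.~Zwick, \emph{Amplification and percolation}, Proc. 33rd IEEE Symposium on Foundations of Computer Science, 1992.

\bibitem[GM26]{GM} H.~Guo and G.~Mousa, \emph{An FPRAS for no-broken-circuit bases of matroids}, arXiv:2612.28979.

\bibitem[MS56]{MS} E.~F. Moore and C.~E. Shannon, \emph{Reliable circuits using less reliable relays}, J. Franklin Inst. \textbf{262} (1956).

\bibitem[RS04]{RS} G.~Royle and A.~D. Sokal, \emph{The Brown--Colbourn conjecture on zeros of reliability polynomials is false}, J. Combin. Theory Ser. B \textbf{91} (2004).

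\bibitem[Sok04]{Sokal} A.~D. Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. \textbf{13} (2004).

\end{thebibliography}
\end{document}
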